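\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The gcd criterion for permutation polynomials]{On the gcd criterion
for permutation polynomials of the form $x^r h(x^{(q-1)/d})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zieve showed that two coprimality conditions on $r$ decide whether
$x^rh(x^{(q-1)/d})$ permutes $\F_q$, provided that $h(x)^{(q-1)/d}$ acts as a
monomial on the $d$-th roots of unity.  We prove that conditions of this shape
are necessary for every $h$, and we replace the monomial hypothesis by the exact
condition for sufficiency.  When $d\ge q^{1/3+\eps}$ and $q$ is large we find, in
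every characteristic, all $h$ of small degree which satisfy this condition.  For
binomials over $\F_{p^m}$ with coefficients in $\F_p$, where $d\mid(p-1)$ and
$d\ge 2p^{2/3}$, we remove the hypothesis altogether.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} of $\F_q$ is a polynomial which induces a
bijection of $\F_q$.  Many of the known examples, including all binomials without
constant term, can be written as
\[
f_r(x):=x^rh(x^s),\qquad q-1=sd,\quad r>0,
\]
where $h\in\F_q[x]$ has no roots in the group $\mu_d$ of $d$-th roots of unity.
For fixed $h$, the set of $r$ for which $f_r$ permutes $\F_q$ usually has no
visible pattern.  However, Zieve \cite[Cor.~2.2]{Z} observed that if $h(x)^s=x^n$
on $\mu_d$, then this set is defined by
\begin{equation}\tag{$*_n$}
\gcd(r,s)=\gcd(r+n,d)=1.
\end{equation}
His main theorem \cite[Thm.~1.1]{Z}, which extends a result of Akbary and Wang
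\cite{AW}, is the version for binomials.  It assumes that $\gcd(u-r,q-1)=s$ and
that $(\eta+a/\eta)^s=1$ for all $\eta\in\mu_{2d}$, and concludes that $x^u+ax^r$
permutes $\F_q$ precisely when $-a\notin\mu_d$, $\gcd(r,s)=1$ and
$\gcd(2d,u+r)\le2$.  He verified the monomial hypothesis for two families over
$\F_{q_0^m}$.  In the first, also found by Laigle-Chapuy \cite{LC}, one has
$d\mid(q_0-1)$ and $d\mid m$; in the second, $d\mid(q_0+1)$ and $m$ is even.  For
$m=2$ he later extended the second family to all self-conjugate-reciprocal $h$
\cite[Thm.~5.1]{Z2}.

Later classification results have mostly treated a prescribed value of $s$.
For $q=q_0^m$, the permutation binomials with $s=q_0-1$ were determined by Fan
\cite{Fan} and by Ni, Pang, Yu and Yuan \cite{NPYY}, and those with $s=2(q_0-1)$
by Tang and Fan \cite{TF}; see \cite{HP} for earlier work.  Masuda and Zieve
\cite{MZ} showed that a permutation binomial of a prime field $\F_p$ has
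$s>\sqrt p-1$.  These results concern $d$ of size at least about $\sqrt q$, whereas
the examples in \cite{Z} have $d\le\sqrt q+1$.

Here we ask which hypothesis the gcd criterion really needs, and when that
hypothesis holds.  Our first result answers the first question.

\begin{thm}\label{exact}
Let $q-1=sd$, and suppose $h\in\F_q[x]$ has no roots in $\mu_d$.
\begin{enumerate}
\item There is an integer $n$ such that $(*_n)$ holds whenever $f_r$
permutes\/ $\F_q$.
\item Let $n$ be any integer, put $\theta(x):=x^{-n}h(x)^s$, and suppose that
\begin{equation}\tag{$H_n$}
\frac{\theta(x)}{\theta(y)}\text{ and }\frac xy\text{ have different orders for
all distinct }x,y\in\mu_d.
\end{equation}
Then $f_r$ permutes\/ $\F_q$ if and only if $(*_n)$ holds.
\item Conversely, suppose $n$ is divisible by each prime factor of $\gcd(s,d)$.
If $f_r$ permutes\/ $\F_q$ whenever $(*_n)$ holds, then $(H_n)$ holds.
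\end{enumerate}
\end{thm}

Zieve's theorem is the case $\theta=1$ of (2).  For the integer $n$ occurring
there, the proviso in (3) is automatic as soon as $(*_n)$ has a solution, so
$(H_n)$ is the weakest possible hypothesis for his criterion.

Our main result answers the second question for large $d$, well below $\sqrt q$.
It is uniform in the characteristic.  When $q=q_0^2$ we write $\bar h$ for the
polynomial obtained by raising the coefficients of $h$ to the power $q_0$.

\begin{thm}\label{main}
For each $\eps>0$ there is a $\delta>0$ with the following property.  Let
$q-1=sd$ with $q>1/\delta$ and $d\ge q^{1/3+\eps}$.  Suppose $h\in\F_q[x]$ has
degree at most $q^{\delta}$, has no roots in $\mu_d\cup\{0\}$, and is not a
polynomial in $x^\ell$ for any prime $\ell\mid d$.  Then the following are
equivalent:
\begin{enumerate}
\item[(a)] $(H_n)$ holds for some $n$;
\item[(b)] $h(x)^s=cx^n$ on $\mu_d$, for some $c$ and $n$;
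\item[(c)] $q=q_0^2$ with $d\mid(q_0+1)$, and $x^{\deg h}\bar h(1/x)$ is a
constant multiple of $h$.
\end{enumerate}
Moreover, they hold if there is any $n$ such that $(*_n)$ has a solution and
$f_r$ permutes\/ $\F_q$ for all solutions $r$.
\end{thm}

Thus in this range the self-conjugate-reciprocal polynomials are the only source
of gcd criteria.  For the binomials $x^r(x^{es}+a)$ with $\gcd(e,d)=1$, a monomial
substitution reduces to $e=1$, and (c) reads $q=q_0^2$, $d\mid(q_0+1)$ and
$a^{q_0+1}=1$.

For smaller $d$, condition $(H_n)$ is strictly weaker than the monomial
hypothesis.  The next result gives explicit examples.  It was proved in
\cite{LC} and \cite[Thm.~1.2]{Z} under the stronger assumption $d\mid(q_0-1)$.

\begin{thm}\label{rad}
Let $q=q_0^m$ and $d\mid m$.  Suppose each prime factor of $d$ divides $q_0-1$,
and that $4\mid(q_0-1)$ if $4\mid d$.  Then $s:=(q-1)/d$ is an integer, and for
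$h\in\F_{q_0}[x]$ the polynomial $f_r$ permutes\/ $\F_q$ if and only if
$\gcd(r,s)=1$ and $h$ has no roots in $\mu_d$.
\end{thm}

Akbary and Wang treated $x^u+x^r$ over $\F_{p^m}$ when $p\equiv1\pmod d$ and
$d\mid m$.  For large $d$ we can treat all $m$.  Here a single permutation
binomial already forces the monomial hypothesis.

\begin{thm}\label{split}
Let $p$ be a prime with $p\equiv1\pmod d$ and $d\ge2p^{2/3}$.  Let $q=p^m$ and
$a\in\F_p^*$, and let $u>r>0$ satisfy $\gcd(u-r,q-1)=s:=(q-1)/d$.  Then
$x^u+ax^r$ permutes\/ $\F_q$ if and only if $d\mid m$, $-a\notin\mu_d$ and
$\gcd(r,s)=1$.
\end{thm}

The exponent $1/3$ in Theorem~\ref{main} cannot be lowered below $1/4$: if
$q=Q^4$ with $Q\equiv1\pmod4$, and $d=(Q+1)/2$, then $h=x+1$ satisfies (b) but
not (c).  We have not been able to reach $1/4$ in general.  We do reach it for the
binomials of Akbary and Wang when $d$ is prime.

\begin{thm}\label{quarter}
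Let $q$ be odd and $q-1=sd$, where $d>2q^{1/4}$ is prime.  Consider the residue
classes modulo $d$ which contain some $r$ such that $x^r(x^s+1)$
permutes\/ $\F_q$.  There are $d-1$ such classes if $q=q_0^2$ with
$d\mid(q_0+1)$, and at most $(d-3)/2$ otherwise.
\end{thm}

We prove Theorems~\ref{exact} and \ref{rad} in Section~\ref{sec crit},
Theorem~\ref{main} in Sections~\ref{sec step} and \ref{sec main}, and the other
two theorems in the last two sections.

{\bf Notation:} We write $p$ for the characteristic, $\Omega$ for an algebraic
closure of $\F_p$, and $\ord_\alpha$ for the order of a rational function at
$\alpha\in\Omega$.  Powers of $p$ include $1$.  The distance from an integer $y$
to $d\Z$ is $|y|_d$, and $\omega(d)$ is the number of primes dividing $d$.
Finally, $g_r(x):=x^rh(x)^s$.

\section{Proofs of the criteria}\label{sec crit}

We use the standard reduction to $\mu_d$.

\begin{lemma}[{\cite[Lemma~2.1]{Z}}]\label{red}
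For any $h\in\F_q[x]$, the polynomial $f_r$ permutes\/ $\F_q$ if and only if
$\gcd(r,s)=1$ and $g_r$ permutes $\mu_d$.
\end{lemma}

If $h$ has no roots in $\mu_d$ and we identify $\mu_d$ with $\Z/d\Z$, then $g_r$
becomes a map $x\mapsto\phi(x)+rx$, with $\phi$ independent of $r$.

\begin{lemma}\label{omit}
Let $\phi$ be any map from $\Z/d\Z$ to itself, and let $\ell$ be a prime factor
of $d$.  The integers $r$ for which $\phi(x)+rx$ is bijective omit a residue class
modulo $\ell$.
\end{lemma}

\begin{proof}
Let $\ell^v$ be the exact power of $\ell$ dividing $d$.  View
$\sum_{x}(\phi(x)+rx)^{\ell-1}$ as a polynomial in $r$ over $\Z/\ell^v\Z$.  It has
degree less than $\ell$, and takes the same value at all $r$ which give
bijections.  If these $r$ meet every class modulo $\ell$, then the polynomial is
constant, because the relevant Vandermonde determinant is a unit.  Its coefficient
of $r^{\ell-1}$ is $(d/\ell^v)S_v$, where $S_v:=\sum_{0\le x<\ell^v}x^{\ell-1}$.
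But $S_1\equiv-1\pmod\ell$, and the binomial theorem gives
$S_{i+1}\equiv\ell S_i\pmod{\ell^{i+1}}$.  Hence $S_v\equiv-\ell^{v-1}$ modulo
$\ell^v$, a contradiction.
\end{proof}

\begin{remark}
For $\ell=2$ and $\ell=3$ this power sum argument goes back to Euler and P\'olya.
Its extension to larger primes, with consecutive values of $r$, is known from
olympiad problems.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{exact}]
Part (1) follows from the two lemmas and the Chinese remainder theorem.

Two elements of $\mu_d$ have the same order if and only if one is the $c$-th power
of the other for some $c$ prime to $d$.  Since $g_r(x)=x^{r+n}\theta(x)$, it
follows that $(H_n)$ holds if and only if $g_r$ permutes $\mu_d$ whenever
$\gcd(r+n,d)=1$.  In that case the class omitted in Lemma~\ref{omit} can only be
$-n$, for each $\ell$.  So no other $g_r$ permutes $\mu_d$, and (2) follows.
Under the proviso in (3), every class $r$ modulo $d$ with $\gcd(r+n,d)=1$ contains
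a positive integer prime to $s$.  This proves (3).
\end{proof}

\begin{remark}
To recover \cite[Thm.~1.1]{Z}, put $e:=(u-r)/s$ and $h:=x^e+a$.  The hypothesis
there forces $-a\notin\mu_d$ and $(-1)^s=1$.  Take $n:=es/2$ if $q$ is odd, and
$n:=es(d+1)/2$ if $q$ is even.  Then $h(\eta^2)^s=\eta^{es}=\eta^{2n}$ on
$\mu_{2d}$, so $\theta=1$; and $\gcd(r+n,d)=1$ means $\gcd(2d,u+r)\le2$.  The
proviso in (3) can fail only if $s,d$ are even and $n$ is odd, and then $(*_n)$
has no solution.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{rad}]
Recall that if a prime $\ell$ divides $Q-1$, then the $\ell$-adic valuation of
$(Q^k-1)/(Q-1)$ is at least that of $k$, with equality if $\ell$ is odd or
$4\mid(Q-1)$.  Thus $d$ divides $(q-1)/(q_0-1)$, so $s$ is an integer multiple of
$q_0-1$.  The stated conditions are necessary by Lemma~\ref{red}.  Assume they
hold; then $\gcd(r,d)=1$.

Let $x\in\mu_d$ have order $o$, and put $k:=o/\gcd(o,q_0-1)$.  By the fact just
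recalled, $x$ has degree $k$ over $\F_{q_0}$.  As $x^k\in\F_{q_0}$, the conjugates
of $x$ form the coset $x\mu_k$.  Likewise the conjugates of $x^r$ form
$x^r\mu_k$.  Next, $d/k$ divides $m/k$, and hence divides $(q-1)/(q_0^k-1)$.  This
means that $(q_0^k-1)\mid ks$, so $h(x)^s\in\mu_k$.  Therefore $g_r(x)$ is
conjugate to $x^r$.  The set $g_r(\mu_d)$ is closed under conjugation, so it
contains every $x^r$ and equals $\mu_d$.
\end{proof}

\begin{remark}
Take $q=11^{25}$, $d=25$ and $h=x+1$.  If $h^s$ agreed with some $cx^n$ on $\mu_d$,
then $(\eta+1/\eta)^s$ would be constant on $\mu_d$, being invariant under
inversion.  Its value at $\eta=1$ is $1$.  But $s\equiv(11^5-1)/5$ modulo $11^5-1$,
so when $\eta^5=3$ its value is the square of the norm $\eta^5+\eta^{-5}=7$,
namely $5$.  So \cite[Cor.~2.2]{Z} does not apply here, while
Theorem~\ref{rad} does.
\end{remark}

\section{Powers of rational functions on roots of unity}\label{sec step}

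In this section $d$ is any positive integer prime to $p$, and $s$ is unrelated
to $q$.  We show that a power of a rational function can be constant on much of
$\mu_d$ only if a power of Frobenius acts as $x^{\pm1}$ on a large subgroup.

\begin{thm}\label{key}
For each $\eps\in(0,1)$ there is a $\delta>0$, independent of $p$, with the
following property.  Let $d>1/\delta$ and $0<s\le d^{2-\eps}$.  Suppose
$R\in\Omega(x)^*$ has degree at most $d^\delta$ and has a zero or pole in
$\Omega^*$.  If $R^s$ takes the same value $c\in\Omega^*$ at $d^{1-\delta}$ or more
points of $\mu_d$, then there are a sign and a power $P$ of $p$ such that
\[
1<P\le sd^{\eps}\quad\text{and}\quad\gcd(d,P\pm1)\ge d^{1-\eps}.
\]
\end{thm}

\begin{remark}
When $p$ is large compared to $s$ and $d$, bounds of this kind are due to Garcia
and Voloch \cite{GV}, Heath-Brown and Konyagin \cite{HK}, and Corvaja and Zannier
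\cite{CZ}.  We use Stepanov's method, with auxiliary functions as in \cite{HK}.
For small $p$ these functions can be linearly dependent, and we extract information
from the dependence.  Cochrane, Cochrane and Spencer \cite{CCS} have recently
exploited the identical vanishing of an auxiliary polynomial to bound sumsets of
subgroups in arbitrary finite fields.
\end{remark}

We first describe the possible orders of vanishing of certain sparse polynomials.

\begin{lemma}\label{orders}
Let $2\le A\le d$ and $B\ge2$ be integers, and let $W$ be the $\Omega$-span of the
monomials $x^{i+dl}$ with $0\le i<A$ and $0\le l<B$.  There are integers
$L,b\ge1$ and $e,e'$, and a power $Q$ of $p$, such that
\[
p\nmid b,\qquad bQ=e+de',\qquad (L-1)|e|<A,\qquad (L-1)|e'|<B,
\]
and such that, for all nonzero $F\in W$ and $\alpha\in\Omega^*$, we have
$\ord_\alpha F=\lambda Q+\nu$ with $0\le\lambda<L$ and $0\le\nu<9AB$.
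\end{lemma}

\begin{proof}
Let $\mathcal B\subset\Z^2$ be the box of pairs $(i,l)$ above, and put
$\mathcal D:=\mathcal B-\mathcal B$ and $\pi(i,l):=i+dl$.  The only zero of $\pi$
in $\mathcal D$ is the origin.  For a power $P$ of $p$, the lattice
$\Lambda_P:=\pi^{-1}(P\Z)$ has index $P$.  Take $P$ maximal such that
$\Lambda_P\cap\mathcal D$ contains two independent vectors.  Then
\[
\Lambda_{pP}\cap\mathcal D=\{jw:|j|<L\}
\]
for some $L\ge1$ and some $w=(e,e')\in\Lambda_{pP}$ with $\pi(w)>0$.  Write
$\pi(w)=bQ$ with $p\nmid b$, so that $Q\ge pP$.

Let $\mathcal B_0$ be the set of $z\in\mathcal B$ with $z-w\notin\mathcal B$.
Every point of $\mathcal B$ is $z+jw$ with $z\in\mathcal B_0$ and $0\le j<L$.  By
convexity, distinct points of $\mathcal B_0$ do not differ by a multiple of $w$, so
their images under $\pi$ are distinct modulo $pP$.  Let $N\le p$ be the largest
number of points of $\mathcal B_0$ in a coset of $\Lambda_P$.  Because of the two
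independent vectors, $\Lambda_P$ has a fundamental domain inside
$(-A,A)\times(-B,B)$.  Its translates by those $N$ points are disjoint, so
comparing areas gives $NP\le9AB$.

Let $W_0$ be the span of the $x^{\pi(z)}$ with $z\in\mathcal B_0$.  We claim that
$\ord_\alpha G<NP$ for nonzero $G\in W_0$.  Write $G=\sum_{0\le i<P}x^iG_i(x)^P$.
Each $G_i$ has at most $N$ terms, whose degrees are distinct modulo $p$.  Applying
the powers $0,\dots,N-1$ of $x\frac{d}{dx}$ and using a Vandermonde determinant, we
see that $\kappa:=\min_i\ord_\alpha G_i<N$.  Modulo $(x-\alpha)^P$, the quotient
$G/(x-\alpha)^{\kappa P}$ is congruent to a nonzero polynomial of degree less than
$P$.  So $\ord_\alpha G<(\kappa+1)P\le NP$, as claimed.

Finally, write $F=\sum_{0\le\lambda<L}F_\lambda\cdot(x^b-\alpha^b)^{\lambda Q}$
with $F_\lambda\in W_0$.  Since $NP\le Q$, the nonzero summands have distinct
orders $\lambda Q+\ord_\alpha F_\lambda$, and $\ord_\alpha F$ is the least of
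these.
\end{proof}

The next lemma shortens an exponent by removing a multiple of a power of $p$.

\begin{lemma}\label{step}
Let $K\ge10^4$, $T\ge1$ and $y$ be integers with $K^8T\le d$ and
$d/K\le|y|\le dT$.  Let $R,\rho\in\Omega(x)^*$ have degrees at most $K$ and $T$
respectively, and suppose $R$ has a zero or pole $\alpha\in\Omega^*$.  Suppose
$R(x)^y=\rho(x)\in\Omega^*$ for all $x$ in a set $X\subseteq\mu_d$ of size at least
$d/K$.  Then there are integers $j,b,\lambda$ with $1\le j,b\le K^4$ and
$p\nmid b$, and a power $Q\le K^3|y|$ of $p$, such that
\[
|jy-\lambda Q|\le K^8T|y|/d\quad\text{and}\quad|\lambda|\cdot|bQ|_d\le K^6T.
\]
\end{lemma}

\begin{proof}
Inverting $\rho$ if necessary, we may assume $y>0$.  Put
\[
J:=5K^2,\qquad A:=9K^3JT,\qquad B:=\lceil Jy/d\rceil,\qquad M:=2K^2B.
\]
Then $A\le d$ and $2\le B\le2Jy/d\le2JT$.  Take $W,L,b,e,e',Q$ from
Lemma~\ref{orders}, and put $V:=\sum_{0\le k<J}WR^{ky}$.  Write $R=R_1/R_2$ and
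$\rho=\rho_1/\rho_2$ in lowest terms.

For $\Phi\in V$, the polynomial $R_2^{(J-1)y}\Phi$ has degree less than
$dB+JKy\le2KdB\le M|X|$.  Hence $\Phi$ is determined by the restrictions to $X$ of
its Hasse derivatives $D^{(n)}\Phi$ with $0\le n<M$.  If $F=x^{i+dl}R^{ky}$, then
by the product rule $(xR_1R_2)^nD^{(n)}F/F$ is a polynomial of degree at most
$2Kn$.  Also $F=x^i\rho^k$ on $X$.  So for every $\Phi\in V$, the function
\[
(xR_1R_2)^n\rho_2^{J-1}D^{(n)}\Phi
\]
agrees on $X$ with a polynomial of degree less than $A+2KM+JT\le2A$.  The factor
in front of $D^{(n)}\Phi$ has no roots in $X$.  Consequently
\[
\dim V\le2AM=4K^2AB<JAB.
\]

The number of orders at $\alpha$ attained by the nonzero elements of a
finite-dimensional space equals its dimension.  Let $\mathcal O$ be this set of
orders for $W$, so $|\mathcal O|=AB$.  By the last inequality, two of the $J$
translates $\mathcal O+ky\ord_\alpha R$ must meet.  Thus
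$jy\in\mathcal O-\mathcal O$ for some $j$ with $1\le j\le JK$.
Lemma~\ref{orders} gives $\lambda$ with $|\lambda|<L$ and
\[
|jy-\lambda Q|<9AB\le4050K^7Ty/d\le K^8Ty/(2d)\le y/2.
\]
In particular $\lambda Q\ge y/2$.  On the other hand, $\lambda|e|\le A-1$ and
$\lambda|e'|\le B-1$, so $\lambda bQ<dB\le2Jy$.  Hence $b\le4J$ and $Q\le2Jy$.
Finally $\lambda|bQ|_d\le\lambda|e|<A\le K^6T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
If the result fails for some $\eps$, there is a sequence of counterexamples, in
which $p$ may vary, with $d\to\infty$, $\deg R=d^{o(1)}$, and $R^s=c$ on a set
$X\subseteq\mu_d$ of size $d^{1-o(1)}$.  We work far enough along this sequence.

For integers $b>0$ and $z$, define
\[
\|z\|_b:=\min\Bigl\{\sum_Q|n_Q|\cdot|bQ|_d\;:\;z=\sum_Qn_QQ,\ n_Q\in\Z\Bigr\},
\]
where $Q$ runs over the powers of $p$ not exceeding $sd^\eps$.  This is even and
subadditive in $z$, and satisfies $\|z\|_b\le b|z|$ and
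$\|z\|_{bb'}\le b'\|z\|_b$.  Given $b$, by averaging there is a $\xi\in\mu_d$ such
that $X_b:=\{w\in\mu_d:\xi w^b\in X\}$ has at least $|X|$ elements.  Put
$R_b(w):=R(\xi w^b)$.  Let $e_Q$ be the residue of $bQ$ modulo $d$ in
$(-d/2,d/2]$, and let $R^{(Q)}$ be obtained from $R$ by raising its coefficients to
the power $Q$.  If $z=\sum n_QQ$, then $R_b^z$ agrees on $X_b$ with
\begin{equation}\label{prod}
\prod_QR^{(Q)}(\xi^Qw^{e_Q})^{n_Q}.
\end{equation}
For an optimal choice of the $n_Q$, this has degree at most $\|z\|_b\deg R$.

We construct triples of integers $(j,b,y)$ such that
\[
1\le j,b\le d^{o(1)},\qquad p\nmid b,\qquad |y|\le s,\qquad
\|js-y\|_b\le d^{1-\eps+o(1)}.
\]
Start with $(1,1,s)$, and stop as soon as $2b|y|\deg R<|X|$.  If we have not
stopped, then $|y|\ge d^{1-o(1)}$.  On $X_b$ we have $R_b^y=c^jR_b^{y-js}$, which
agrees with a rational function of degree at most $d^{1-\eps+o(1)}$.  So
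Lemma~\ref{step} applies to $R_b$, with $K=d^{o(1)}$ and $T=d^{1-\eps+o(1)}$.  Let
$j',b',\lambda,Q$ be its output, and note that $Q\le sd^\eps$.  The next triple is
$(jj',bb',y')$ with $y':=j'y-\lambda Q$.  It has the required properties, since
$|y'|\le d^{-\eps+o(1)}|y|$ and
\[
\|jj's-y'\|_{bb'}\le j'b'\|js-y\|_b+b|\lambda|\cdot|b'Q|_d.
\]
The process stops after at most $\lceil2/\eps\rceil$ steps.  As this number is
bounded, the accumulated factors are still $d^{o(1)}$.

For the final triple we have $\|js\|_b\deg R\le d^{1-\eps+o(1)}+|X|/2<|X|$.
Choose an optimal representation $js=\sum n_QQ$.  If $p\mid e_Q$, then $Q>1$
because $e_1=b$, and $e_{Q/p}=e_Q/p$.  So we may replace $n_QQ$ by $(pn_Q)(Q/p)$
without losing optimality.  Doing this for decreasing $Q$, we may assume that
$p\nmid e_Q$ whenever $n_Q\ne0$.  The function \eqref{prod} equals $c^j$ on $X_b$
and has degree less than $|X_b|$, so it is constant.

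Fix an injective homomorphism $\iota\colon\Omega^*\to\C^*$, and for $i\ge1$ put
\[
S_i(F):=\sum_{\beta\in\Omega^*}\ord_\beta(F)\,\iota(\beta)^i.
\]
Since $R$ has a zero or pole in $\Omega^*$, there is a least $i_0$ with
$S_{i_0}(R)\ne0$.  Let $F=R^{(Q)}(\xi^Qw^e)$ with $p\nmid e$.  Then $S_i(F)=0$
unless $e\mid i$, and
\[
S_{|e|i}(F)=|e|\,\iota(\xi)^{\mp Qi}\sum_{\beta}\ord_\beta(R)\,
\iota(\beta)^{\pm Qi},
\]
where $\pm$ is the sign of $e$.  The last sum is a Galois conjugate of $S_i(R)$.
So the least $i$ with $S_i(F)\ne0$ is $|e|i_0$.

Now $S_i$ turns products into sums, \eqref{prod} is constant, and some $n_Q$ is
nonzero.  Hence the minimum of $|e_Q|$ over all $Q$ with $n_Q\ne0$ is attained at
least twice, say at $Q_1<Q_2$.  Then $P:=Q_2/Q_1$ satisfies $1<P\le sd^\eps$ and
$d\mid b(P\pm1)$.  As $b=d^{o(1)}$, this contradicts the choice of our sequence.
\end{proof}

\section{Permutation polynomials with large $d$}\label{sec main}

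We will deduce condition (c) of Theorem~\ref{main} from the following:
\begin{enumerate}
\item[(S)] for each prime $\ell\mid d$ there is a proper subset $B_\ell$ of
$\Z/\ell\Z$, with at most two elements, such that $g_r$ permutes $\mu_d$ whenever
$r$ avoids every $B_\ell$.
\end{enumerate}
The link with Theorem~\ref{key} is that (S) produces many multiplicative
relations.

\begin{lemma}\label{graph}
Assume \textup{(S)}.  Let a nonempty set $X\subseteq\mu_d$ be partitioned into
parts of size at most $N<d$.  Then there exist $\zeta,c\in\mu_d$ and at least
$|X|/(N^464^{\omega(d)})$ elements $x\in X$ such that $h(\zeta x)^s=c\,h(x)^s$ and
$\zeta x$ is not in the part containing $x$.
\end{lemma}

\begin{proof}
Identify $\mu_d$ with $\Z/d\Z$, and let $\Gamma\subset G:=(\Z/d\Z)^2$ be the graph
of $h^s$.  We identify subsets of $G$ with their sums in $\Z[G]$, and represent
$B_\ell$ by integers.  The characters of $G$ are
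$\psi_{u,v}(x,y):=\exp(2\pi\sqrt{-1}\,(ux+vy)/d)$.  If $r$ avoids every $B_\ell$
and $d\nmid v$, then $\psi_{rv,v}(\Gamma)=0$ by (S).  Fix one such $r_0$, and put
$\psi:=\psi_{r_0,1}$.

For $1\le k\le N$, put $k_0:=\gcd(k,d)$ and $d':=d/k_0>1$.  Let $G[k_0]$ be the
$k_0$-torsion subgroup, and define
\[
\Theta_k:=G[k_0]\cdot\prod_{\ell\mid d'}\Bigl(\bigl(1-[(0,d'/\ell)]\bigr)
\prod_{b\in B_\ell}\bigl(1-[(d'/\ell,-bd'/\ell)]\bigr)\Bigr),
\]
where $\ell$ runs over primes.  We have $\psi_{u,v}(\Theta_k)\ne0$ if and only if
$(u,v)=k_0(u',v')$, where $\gcd(v',d')=1$ and $u'/v'$ avoids $B_\ell$ for all
$\ell\mid d'$.  In particular $\psi^k(\Theta_k)\ne0$.  Moreover any such
$\psi_{u,v}$ has $d\nmid v$, and equals $\psi_{rv,v}$ for some $r$ avoiding every
$B_\ell$.  So all characters vanish on $\Theta_k\Gamma$, whence
$\Theta_k\Gamma=0$.

The support of $\Theta_k$ lies in at most $8^{\omega(d)}$ cosets of $G[k_0]$.
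Hence the union $\Sigma$ of the difference sets of these supports, for $k\le N$,
has at most $N^364^{\omega(d)}$ elements.  Let $Y\subset\Gamma$ be the set of
points lying over one part of $X$.  By Newton's identities, the power sums
$\psi^k(Y)$ with $1\le k\le N$ are not all zero.  So for some $k$ we have
$0\ne\Theta_kY=-\Theta_k(\Gamma\setminus Y)$.  Comparing supports, we find
$z\in Y$ and $\sigma\in\Sigma$ with $z+\sigma\in\Gamma\setminus Y$.  There are at
least $|X|/N$ parts, so one element $\sigma=(\zeta,c)$ serves for at least
$|X|/(N|\Sigma|)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (c) holds, then $(q_0-1)\mid s$, and $h(x)^{q_0-1}$ agrees on $\mu_d$ with a
constant multiple of $x^{-\deg h}$.  So (c) implies (b), and clearly (b) implies
(a).  Condition (a) gives (S) with $B_\ell=\{-n\}$.  The hypothesis in the last
sentence of the theorem also gives (S), after adjoining $0$ to $B_\ell$ when
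$\ell\mid s$.  It remains to show that (S) implies (c).  If not, there is a
sequence of counterexamples with $q\to\infty$ and $\deg h=d^{o(1)}$.  Recall that
$64^{\omega(d)}=d^{o(1)}$.

Apply Lemma~\ref{graph} to the partition of $\mu_d$ into points.  We get
$\zeta\ne1$ such that the $s$-th power of $R(x):=h(\zeta x)/h(x)$ is constant on
$d^{1-o(1)}$ points of $\mu_d$.  By the assumptions on $h$, the function $R$ is
nonconstant, and all its zeros lie in $\Omega^*$.  Also $s\le d^{2-\eps'}$ for
every sufficiently small $\eps'>0$.  So Theorem~\ref{key} gives a power $P$ of $p$
with $1<P<q$ and
\[
d_0:=\gcd(d,P\pm1)=d^{1-o(1)}>q^{1/3}+1.
\]
Let $q_0>1$ be the least power of $p$ congruent to $\pm1$ modulo $d_0$.  Then $q$
is a power of $q_0$, and $q^{1/3}<q_0\le P<q$.  Thus $q=q_0^2$.

Choose $\lambda=\pm1$ with $d_1:=\gcd(d,q_0-\lambda)\ge d_0$, and put
\[
d_2:=d/d_1=d^{o(1)},\qquad t:=(q_0-\lambda)/d_1\le d^{1/2+o(1)}.
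\]
The homomorphism $\nu(x):=x^{q_0-\lambda}$ maps $\mu_d$ onto $\mu_{d_2}$.  For
$\nu\in\mu_{d_2}$ put $G_\nu(w):=\bar h(\nu w^\lambda)h(w)^\lambda$.  Since
$sd_2=t(q_0+\lambda)$, we have
\[
h(x)^{sd_2}=G_{\nu(x)}(x)^t\qquad\text{for }x\in\mu_d.
\]

We claim that no $G_\nu$ has a zero or pole in $\Omega^*$.  Otherwise the set $X$
of $x\in\mu_d$ for which $G_{\nu(x)}$ has one contains at least $d_1$ elements.
Partition $X$ according to the divisor on $\Omega^*$ of the function
$w\mapsto G_{\nu(x)}(xw)$.  Each $G_\nu$ has at most $2\deg h$ zeros and poles in
$\Omega^*$, so each part has at most $2d_2\deg h=d^{o(1)}$ elements.  Take
$\zeta,c$ from Lemma~\ref{graph}.  Among the elements $x$ it provides,
$d^{1-o(1)}$ have the same value $\nu(x)=\nu$, and these satisfy
\[
\bigl(G_{\nu\cdot\nu(\zeta)}(\zeta x)/G_\nu(x)\bigr)^t=c^{d_2}.
\]
The left side has degree at most $4t\deg h\le d^{1/2+o(1)}$, so it is constant.
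But then $G_{\nu(\zeta x)}(\zeta xw)$ and $G_{\nu(x)}(xw)$ have the same divisor,
so $\zeta x$ and $x$ lie in the same part.  This contradiction proves the claim.

As $h$ has a root in $\Omega^*$, the claim forces $\lambda=-1$.  It then says that
$\bar h(\nu/w)$ and $h(w)$ have the same divisor on $\Omega^*$ for every
$\nu\in\mu_{d_2}$.  For $\nu=1$ this is the condition on $h$ in (c).  It also
follows that $\bar h(\nu w)=\bar h(w)$ for all $\nu$, so $h$ is a polynomial in
$x^{d_2}$.  Hence $d_2=1$, that is, $d\mid(q_0+1)$.
\end{proof}

\section{Permutation binomials with coefficients in $\F_p$}

When $\gcd(d,m)=1$, Theorem~\ref{split} reduces to \cite[Thm.~1.3]{MZ}, which says
that if $x^u+ax^r$ permutes $\F_p$, with $u>r>0$ and $a\ne0$, then
$\gcd(u-r,p-1)>\sqrt p-1$.  In the other cases we also start from Hermite's power
sums, but we must handle sums with many terms.

\begin{proof}[Proof of Theorem~\ref{split}]
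Put $e:=(u-r)/s$, which is prime to $d$, and $h:=x^e+a$.  The conditions are
sufficient by Theorem~\ref{rad}.  Conversely, suppose $x^u+ax^r$ permutes $\F_q$.
Then $-a\notin\mu_d$, $\gcd(r,s)=1$, and $g_r$ permutes $\mu_d$.  Put
$t:=(p-1)/d$ and $n:=d/\gcd(d,m)$, and assume for a contradiction that $n>1$.
We have $d>8t^2$ and $s\equiv mt\pmod{p-1}$, so $\gcd(s,p-1)=(p-1)/n$.

If $n=d$, choose $k>0$ prime to $p-1$ with $km\equiv1\pmod d$.  Then $g_r^k$ agrees
with $x^{rk}h(x)^t$ on $\mu_d$.  So $x^{rk}(x^{et}+a)$ permutes $\F_p$ by
Lemma~\ref{red}, whence $t>\sqrt p-1$.  This is false, since $t<p^{1/3}/2$.
Thus $n\le d/2$.

After a monomial substitution, $g(x):=x^{r'}(x+a)^s$ permutes $\mu_d$ for some
$r'$.  Since $g^n=x^{r'n}$ on $\mu_d$, we have $\gcd(r',d/n)=1$.  Let $N$ be a
multiple of $(p-1)/n$ with $0<N<p-1$, and choose $k$ with $ks\equiv N\pmod{p-1}$.
Then $n\nmid k$, so $g^{k+nj}=x^{r'(k+nj)}(x+a)^N$ sums to zero over $\mu_d$ for
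every $j$.  Put $\beta_l:=\binom Nla^{N-l}$, which is nonzero for $0\le l\le N$.
We obtain
\begin{equation}\label{herm}
\sum_{\substack{0\le l\le N\\ l\equiv i\ (\mathrm{mod}\ d)}}\beta_l=0
\qquad\text{whenever }i\equiv-r'k\pmod n.
\end{equation}
If $(p-1)/n\le d/2$, we can choose $N$ with $n-1\le N<d$.  Then one of the sums
\eqref{herm} has exactly one term, which is impossible.

So $n<2t$.  Take $N:=(p-1)/n$, so that $d/2<N\le(p-1)/2$.  There is an interval
$I\subseteq[0,d)$ of at least $d/2$ integers such that, for $i\in I$, the number
of $l\in[0,N]$ with $l\equiv i\pmod d$ is a constant $T\ge1$.  Here $(T-1)d\le N$,
so $n(T-1)\le t$ and
\begin{equation}\label{size}
n\bigl(nT(T-1)+T\bigr)\le(3t-1)(t+1)\le4t^2<d/2.
\end{equation}
In $\F_p(z)$ define
\[
\rho_v(z):=\prod_{w=0}^{nv-1}\frac{N-z-w}{z+w+1},\qquad
\Delta_\tau(z):=\det\bigl(\rho_v(z+jd)\bigr)_{0\le v,j<\tau}.
\]
Then $\beta_{l+nv}=a^{-nv}\rho_v(l)\beta_l$ if $0\le l\le l+nv\le N$.  Each column
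of the $T\times T$ matrix has a common denominator of degree $n(T-1)$, and its
entries are finite at $\infty$.  So all minors of this matrix, and all ratios of
nonzero minors, have degree at most $nT(T-1)$.

More than $d/(2n)-T$ integers $i\equiv-r'k\pmod n$ have both $i$ and $i+n(T-1)$ in
$I$.  For each of them, \eqref{herm} gives $\sum_j\rho_v(i+jd)\beta_{i+jd}=0$ for
$0\le v<T$, so $\Delta_T(i)=0$.  By \eqref{size}, $\Delta_T$ is identically zero.

Let $\tau$ be least with $\Delta_\tau=0$; then $\tau\ge2$, as $\Delta_1=1$.  The
cofactors $c_j(z)$ of the last row of the $\tau\times\tau$ matrix satisfy
\[
\sum_{j<\tau}c_j(z)\rho_v(z+jd)=0\qquad(0\le v<\tau),
\]
and the vector $(c_j)$ spans the solutions of the first $\tau-1$ of these
equations.  Since $\rho_{v+1}(z)=\rho_1(z)\rho_v(z+n)$, the vector
$(c_j(z)\rho_1(z+jd))_j$ is therefore proportional to $(c_j(z+n))_j$.  The equation
for $v=0$ shows that there are $j<j'$ with $c_jc_{j'}\ne0$.  Their ratio
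$\gamma:=c_j/c_{j'}$ has degree less than $d$, and
\[
\frac{\gamma(z+n)}{\gamma(z)}=\frac{\rho_1(z+jd)}{\rho_1(z+j'd)}.
\]

Let $E\colon\F_p\to\{0,1\}$ be the indicator function of $\{0,\dots,N\}$.  For
$z\in\F_p$ we have $\ord_z\rho_1=E(z)-E(z+n)$, by telescoping.  Hence
\[
\ord_z\gamma+E(z+jd)-E(z+j'd)
\]
is invariant under $z\mapsto z+n$, and so is constant on $\F_p$.  Because
$d\le(j'-j)d\le N\le(p-1)/2$, the difference $E(z+jd)-E(z+j'd)$ takes each of the
values $1$ and $-1$ at least $d$ times.  Whatever the constant is, $\gamma$ has at
least $d$ zeros or at least $d$ poles.  This is the desired contradiction.
\end{proof}

\section{Permutation binomials and Jacobi sums}

We now prove Theorem~\ref{quarter}.  The monomial hypothesis will give a
congruence for a Jacobi sum, which is too strong to hold for large $d$ unless the
sum has degree at most two over $\Q$.  The connection between such congruences and
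cyclotomic units goes back to Kummer's logarithmic derivatives; see \cite{Arul} for
related results and references.  We derive the congruence we need directly.

\begin{proof}[Proof of Theorem~\ref{quarter}]
If $q=q_0^2$ and $q_0+1=td$, then $(x+1)^s=x^{-t}$ on $\mu_d$, and $d\mid s$ only
if $d\mid t$.  So the classes in question are the $d-1$ classes $r\not\equiv t$.

Conversely, suppose there are more than $(d-3)/2$ classes.  The
R\'edei--Megyesi theorem \cite{LS} says that $d$ noncollinear points of $\F_d^2$
determine at least $(d+3)/2$ of the $d+1$ directions.  The graph of $(x+1)^s$ in
$\mu_d^2\cong\F_d^2$ misses the vertical direction and one further direction for
each class, so it is a line.  That is, $(x+1)^s=cx^n$ on $\mu_d$, with
$c\in\mu_d$.  Multiplying over all $x\ne1$ gives $c^{d-1}=1$, so $c=1$.

Fix a generator $\zeta$ of $\mu_d$, and define $\iota\colon\F_q^*\to\F_d$ by
$x^s=\zeta^{\iota(x)}$.  Thus $\iota(-1)=0$ and $\iota(1+\zeta^j)=nj$.  Let
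$\psi\colon\F_q\to\overline\F_d^{\,*}$ be a nontrivial additive character.  In
$\overline\F_d[X,Y]/(X^d-1,Y^d-1)$ put
\[
G(X):=\sum_{x\ne0}\psi(x)X^{\iota(x)},\qquad
J(X,Y):=\sum_{x\ne0,1}X^{\iota(x)}Y^{\iota(1-x)},
\]
and $N(X):=\sum_{j=0}^{d-1}X^j=(X-1)^{d-1}$.  Then $G$ is a unit, since $G(1)=-1$.
Grouping terms according to $x+y$ gives
\begin{equation}\label{gauss}
G(X)G(Y)=G(XY)J(X,Y)+sN(XY).
\end{equation}
Apply $Y\frac{\partial}{\partial Y}$ and set $Y=1$.  Note that $J(X,1)=sN(X)-1$,
and that $\prod_{x^s=\zeta^j}(1-x)=1-\zeta^j$.  With $\partial:=X\frac d{dX}$ and a
constant $\kappa$, we get
\[
\frac{\partial G}{G}\equiv\kappa+\sum_{j\ne0}\iota(1-\zeta^j)X^j
\pmod{(X-1)^{d-2}}.
\]
By \eqref{gauss}, $J_0(X):=J(X,X)$ is congruent to $G(X)^2/G(X^2)$ modulo $N$.
Therefore, modulo $(X-1)^{d-2}$,
\[
\frac{\partial J_0}{J_0}\equiv
2\sum_{j\ne0}\bigl(\iota(1-\zeta^{2j})-\iota(1-\zeta^j)\bigr)X^{2j}
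=2n\sum_jjX^{2j}=n\,\partial N\equiv0.
\]
It follows that $J_0\equiv J_0(1)=q-2=-1\pmod N$.

Let $\xi$ be a primitive complex $d$-th root of unity, let
$\chi(x):=\xi^{\iota(x)}$, and let $\mathcal J:=\sum_{x\ne0,1}\chi(x)\chi(1-x)$.
Since $\Z[\xi]/(d)=\F_d[X]/(N)$, we have shown that $\mathcal J\equiv-1\pmod d$.
Every conjugate of $\mathcal J$ has absolute value $\sqrt q$.  So
\[
\beta:=(\mathcal J+1)(\bar{\mathcal J}+1)/d^2
=(q+1+\mathcal J+\bar{\mathcal J})/d^2
\]
is an algebraic integer, any two of whose conjugates differ by at most
$4\sqrt q/d^2<1$.  Such a difference has norm of absolute value less than $1$, and
so is zero.  Thus $\beta\in\Z$.  Hence either $\mathcal J\in\Q$, or
$d\equiv3\pmod4$ and $\Q(\mathcal J)=\Q(\sqrt{-d})$.  In the latter case
$\mathcal J-\bar{\mathcal J}$ is a nonzero integer multiple of $d\sqrt{-d}$, so
$d^3\le4q$.

Write $q=p^m$, and let $\sigma_t$ be the automorphism $\xi\mapsto\xi^t$.
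By Stickelberger's theorem \cite[Ch.~6]{W}, the valuation of $\sigma_t\mathcal J$
at a suitable prime above $p$ is
\[
v(t)=\sum_{i=0}^{m-1}\bigl(2\{tp^i/d\}-\{2tp^i/d\}\bigr)\qquad(t\in\F_d^*),
\]
where braces denote fractional parts.  If $\phi$ is an odd Dirichlet character
modulo $d$ with $\phi(p)=1$, then
\[
\sum_t\phi(t)v(t)=m\bigl(2-\bar\phi(2)\bigr)B_{1,\phi},
\]
and the generalized Bernoulli number $B_{1,\phi}=\sum_t\phi(t)\{t/d\}$ is nonzero
\cite[Ch.~4]{W}.  So $v$ is nonconstant, whence $\mathcal J\notin\Q$.  Also $\phi$
must be quadratic, since $v$ is invariant under multiplication by squares.

Suppose $-1$ is not a power of $p$ modulo $d$.  Then half of the characters with
$\phi(p)=1$ are odd.  By the previous paragraphs, $p$ has order $(d-1)/2$ modulo
$d$, and $d\equiv3\pmod4$.  Moreover $q$ is a power of $p^{(d-1)/2}$ with
$d^3/4\le q<d^4/16$.  For $d=3$ and $d=11$ there is no such odd $q$.  For $d=7$ the
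only candidate is $125\not\equiv1\pmod7$.  For $d\ge19$ we have
$3^{(d-1)/2}>d^4/16$.

So there is a least power $q_0$ of $p$ with $d\mid(q_0+1)$, and $q$ is a power of
$q_0^2$.  Since $q^{1/4}<d/2\le q_0$, we conclude that $q=q_0^2$.
\end{proof}

\begin{remark}
By \cite[\S3]{Z}, the conditions of Akbary and Wang on generalized Lucas sequences
imply the monomial hypothesis for $h=x+1$.  So for prime $d>2q^{1/4}$ they can hold
only if $q=q_0^2$ with $d\mid(q_0+1)$.
\end{remark}

\end{document}
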